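\documentclass{llncs}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\price}{\mathrm{price}}
\newcommand{\opt}{\mathrm{opt}}

\begin{document}

\title{A dichotomy for multicuts with few source-sink pairs in minor-closed graph classes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle
\thispagestyle{plain}

\begin{abstract}
In the \emph{minimum multicut problem}, one must disconnect $k$ given pairs of vertices of a weighted undirected graph at minimum cost. For fixed $k\geq 3$, this problem is \textbf{NP}-hard in general, but tractable in planar and bounded-genus graphs. We determine its complexity in every minor-closed class of graphs. If the class contains all graphs that become planar after deleting two vertices, then the problem is \textbf{NP}-hard with three terminals. In every other class, it can be solved in polynomial time for each fixed $k$. In particular, it is tractable in $K_6$-minor-free graphs and \textbf{NP}-hard in $K_7$-minor-free graphs. The same dichotomy holds when vertices are deleted instead of edges.
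\end{abstract}

\section{Introduction}

This paper deals with minimum multicuts in undirected graphs when the number of source-sink pairs is fixed. Planarity makes this problem tractable, and our aim is to find out exactly how far one can move away from planarity before it becomes hard again.

An instance consists of an $n$-vertex graph $G=(V,E)$, positive integer edge weights written in binary, and a list $\mathcal L$ of source-sink pairs. The vertices occurring in $\mathcal L$ are the \emph{terminals}, and $t\leq 2|\mathcal L|$ denotes their number. The \emph{minimum multicut problem} (\textsc{MinMC}) asks for a lightest set of edges that meets every path from a source to its sink. If $\mathcal L$ contains all pairs of terminals, we get the \emph{minimum multiterminal cut problem} (\textsc{MinMTC}). In the vertex version (\textsc{MinVMC}), the weights are on the vertices, and non-terminal vertices are deleted instead of edges. A graph is \emph{$j$-apex} if deleting at most $j$ of its vertices makes it planar.

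\textsc{MinMC} is polynomial for $|\mathcal L|\leq 2$ \cite{YKCP}, whereas \textsc{MinMTC} is \textbf{NP}-hard for $t=3$ \cite{DJPSY}. If $t$ is part of the input, \textsc{MinMC} is \textbf{NP}-hard already in stars \cite{GVY97}. For fixed $t$, Dahlhaus et al.\ solved \textsc{MinMTC} in planar graphs \cite{DJPSY}, and Bentz solved \textsc{MinMC} in graphs of bounded tree-width \cite{B08} and in planar graphs with all terminals on the outer face \cite{B09}.

Bentz then proposed an algorithm for all planar graphs \cite{B12}. Colin de Verdi\`ere found flaws in its proof, and gave an algorithm running in time $t^{O(t)}n^{O(\sqrt t)}$ on every fixed surface \cite{CdV}. The exponent $O(\sqrt t)$, obtained earlier for planar \textsc{MinMTC} by Klein and Marx \cite{KM}, is optimal under the Exponential Time Hypothesis (ETH) \cite{Marx}. Later work determined how the exponent depends on the genus and on the pattern of the pairs \cite{CCMM,FHLM}, and treated graphs with few crossings or few edges added to a planar graph \cite{HM}. Added \emph{vertices} behave differently. As H\"orsch and Marx point out \cite{HM}, it follows from \cite{DJPSY} that \textsc{MinMTC} with three terminals is \textbf{NP}-hard in $3$-apex graphs. As far as we know, the cases of $1$-apex and $2$-apex graphs were both open.

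We settle the question for all minor-closed classes, by proving two results.
\begin{itemize}
\item For every $2$-apex graph $H$ and every fixed $t$, \textsc{MinMC} and \textsc{MinVMC} can be solved in polynomial time in $H$-minor-free graphs (Theorem~\ref{thAlgo}).
\item Both problems are \textbf{NP}-hard in $2$-apex graphs for $t=3$ (Theorem~\ref{thHard}).
\end{itemize}
Every minor-closed class is covered by one of these statements. The tractable classes include the $1$-apex graphs, the linklessly embeddable graphs, the $K_6$-minor-free graphs, and the $K_{4,r}$-minor-free graphs for every $r$. If $H$ is $1$-apex, our running time is $t^{O(t)}n^{O(\sqrt t)}$, so the bound of \cite{CdV} extends to all apex-minor-free classes and to vertex deletion. Our hardness proof uses exponentially large weights, and so the dichotomy is one for the weighted problems.

The algorithms for surfaces rely on the dual of an optimal solution having a bounded number of faces, so that its possible topologies can be listed. This fails in the presence of a single apex or a single vortex. We write a solution instead as a sum of local pieces subject to linear equations. The equations allow pieces to overlap and to cancel, but we show that each of their solutions can be rounded to a multicut at no extra cost. We also show that an optimal multicut can be summed in such a way that all partial sums are sparse vectors. Dynamic programming over sparse vectors then solves the problem.

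Several ingredients come from earlier work. We use the structure theorem of Dvo\v r\'ak and Thomas \cite{DT}, and the isolating cut argument of \cite{DJPSY,GVY04}. Homology was applied to cuts on surfaces in \cite{CEN}, and the transfer of vertex weights to a boundary along a spanning tree goes back to \cite{PP}. Our dynamic program is related to the send-and-split method \cite{EMV} and to algorithms that exploit the tree-width of the solution \cite{KM,CdV,FM,FHLM,PvL}.

Section~\ref{sStart} restates the problems in terms of labelings. Section~\ref{sPrelim} collects the tools we need and defines the special instances on which most of the work is done. The algorithm is developed in Section~\ref{sAlgo}. Section~\ref{sHard} contains the hardness proof and the dichotomy.

\section{The starting point}\label{sStart}

As in \cite{B09,B12}, we begin by guessing which terminals stay together. Let $q=t-1$ and $\Lambda=\{0,1,\dots,q,\bot\}$. A \emph{labeling} of a set of vertices is a map from this set to $\Lambda$. The labels $1,\dots,q$ are \emph{positive}, and vertices labeled $\bot$ are \emph{deleted}. A labeling of a graph is \emph{proper} if any two adjacent vertices that are not deleted have the same label. In the problem \textsc{MinLab}, we are given a vertex-weighted graph and a prescribed label for each of $t$ terminals. We look for a proper labeling that respects these labels and minimizes the weight of the deleted vertices.

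\begin{lemma}\label{lLab}
For every $j$-apex graph $H$ there is a $j$-apex graph $H'$ such that an instance of \textsc{MinMC} or \textsc{MinVMC} in an $H$-minor-free graph reduces to at most $t^t$ instances of \textsc{MinLab}, with the same terminals, in an $H'$-minor-free graph of linear size.
\end{lemma}
\begin{proof}
Given a vertex multicut, label its vertices $\bot$, give distinct labels to the remaining components that contain terminals, and label the other components $0$. Conversely, if a proper labeling deletes no terminal and gives different labels to the two vertices of each pair, then its deleted vertices form a multicut. So, for \textsc{MinVMC}, it suffices to try all such labelings of the terminals.

To reduce \textsc{MinMC} to \textsc{MinVMC}, subdivide each edge by a vertex of the same weight, and make each original vertex heavier than all edges together. Let $H'$ consist of a planar triangulation on at least four vertices and $j$ universal vertices, chosen so that $H\subseteq H'$. As $H'$ has minimum degree at least $3$, subdividing edges cannot create an $H'$-minor.\qed
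\end{proof}

\section{Preliminary definitions and results}\label{sPrelim}

Surfaces are closed and connected, and genus means Euler genus. A connected graph embedded in a surface has a cellular embedding with the same facial walks and no larger genus. A \emph{corner} at a node $v$ is a passage $(u,v,u')$ of a facial walk through $v$. The corners at $v$ correspond to the pairs of consecutive edges around $v$.

A function $z$ from the oriented edges of a graph to an abelian group is \emph{antisymmetric} if $z(u,v)=-z(v,u)$. We write $z(\Gamma)$ for the sum of $z$ along a walk $\Gamma$. If $T$ is a rooted spanning tree, $T_v$ is the path of $T$ from the root to $v$. The next lemma is the usual tree-cotree argument \cite{Epp}.

\begin{lemma}\label{lPot}
Let $B$ be a connected graph cellularly embedded in a surface of genus $g$, and let $T$ be a rooted spanning tree of $B$. One can find in polynomial time cycles $\Gamma_1,\dots,\Gamma_g$ with the following property. If an antisymmetric function $z$ sums to zero along these cycles and along all facial walks, then $z(u,v)=z(T_v)-z(T_u)$ for every edge $uv$.
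\end{lemma}
\begin{proof}
Choose a spanning tree $T^*$ of the dual graph that uses no edge dual to an edge of $T$. By Euler's formula, $g$ edges belong to neither tree. Let the $\Gamma_i$ be their fundamental cycles with respect to $T$. The function $z'(u,v)=z(u,v)-z(T_v)+z(T_u)$ vanishes on $T$ and on these $g$ edges, and sums to zero along every facial walk. Removing the leaves of $T^*$ one by one shows that it vanishes on the other edges too.\qed
\end{proof}

We also use the following standard fact on distance domination. It follows from the theorem of \cite{FGT} that a connected apex-minor-free graph of tree-width $\tau$ can be contracted to a triangulated grid of side $\Omega(\tau)$ with one corner joined to the whole boundary.

\begin{lemma}\label{lTw}
Fix $g$ and $r$. If a graph of genus at most $g$ has a set of $\rho$ vertices such that every vertex is at distance at most $r$ from this set, then its tree-width is $O(\sqrt\rho)$.
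\end{lemma}

A \emph{vortex} of depth at most $\ell$ is a graph with a path decomposition $\Omega_1,\dots,\Omega_m$ into sets of size at most $\ell$, and with distinct \emph{boundary vertices} $v_i\in\Omega_i$. A graph is \emph{almost embedded} in a surface if it is the union of an embedded graph $W_0$ and of pairwise disjoint vortices, in the following way. Each vortex shares exactly its boundary vertices with $W_0$. To the vortices correspond disjoint closed disks, and each disk meets $W_0$ exactly in the boundary vertices of its vortex, which lie in order on its boundary.

The following is Theorem~12 of \cite{DT}, specialized to $j$-apex graphs. The assertion on the running time is the remark that follows it there.

\begin{theorem}[Dvo\v r\'ak and Thomas]\label{thDT}
For every $j$-apex graph $H$, with $j\geq1$, there is an integer $\ell$ such that every $H$-minor-free graph is a clique-sum of graphs, called pieces, with the following properties. Each piece $W$ has a set $A$ of at most $\ell$ vertices such that:
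\begin{enumerate}
\item $W-A$ is almost embedded in a surface of genus at most $\ell$, with at most $\ell$ vortices of depth at most $\ell$;
\item every triangle of the embedded part $W_0$ bounds a face that is a disk;
\item at most $j-1$ vertices of $A$ are \emph{major}, that is, have a neighbor in $W-A$ that belongs to no vortex.
\end{enumerate}
For fixed $H$, this decomposition can be found in polynomial time.
\end{theorem}

We may assume that $W_0$ contains no $K_4$. Otherwise, the four faces bounded by its triangles cover the surface, so $W_0=K_4$ and $W$ has bounded size. We can then put all of $W$ into $A$, increasing $\ell$.

Each piece will give rise to instances of the following kind, in which $g$ and $d$ are constants. The marked vertices will be the neighbors of the major apex, whose label will be $0$. The anchored vertices will account for the terminals, the vortices and the other apices.

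\begin{definition}
A \emph{surface instance} consists of a graph $G=(V,E)$ with nonnegative integer vertex weights $w$, a set $K\subseteq V$ of \emph{anchored} vertices, a set $N\subseteq V\setminus K$ of \emph{marked} vertices, a set $P\subseteq V$ of \emph{ports}, and the following data.
\begin{description}
\item[(S1)] A simple bipartite graph $B$ without isolated nodes, embedded in a surface of genus at most $g$. One side of $B$ is $P$, and the nodes of the other side are called \emph{cells}. Each cell $c$ has a set $P_c$ of at most three neighbors. Two ports \emph{touch} if they have a common neighbor in $B$.
\item[(S2)] A partition of $V\setminus(P\cup K)$ into possibly empty sets $I_c$, one for each cell. Every edge of $G$ has both ends in one of the sets $V_c=P_c\cup I_c$.
\item[(S3)] For each anchored port $p$, a \emph{bag} $Z_p\subseteq K$ with $p\in Z_p$ and $|Z_p|\leq d$, and a \emph{table} $f_p:\Lambda^{Z_p}\to\mathbb N\cup\{\infty\}$. For each $y\in K$, the anchored ports whose bags contain $y$ form a nonempty set that is connected under touching.
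\item[(S4)] A set of $\rho$ anchored ports, called \emph{roots}. Every anchored port is a root, touches a root, or touches an anchored port that touches a root.
\end{description}
A labeling of $G$, or of an induced subgraph, is \emph{feasible} if it is proper and gives no marked vertex a positive label. The goal is to find a feasible labeling $x$ of $G$ minimizing
\[
\cost(x)=w\bigl(x^{-1}(\bot)\setminus K\bigr)+\sum_{p\in P\cap K}f_p(x|_{Z_p}).
\]
The instance also provides the following.
\begin{description}
\item[(S5)] For each cell $c$ and each feasible labeling of $G[P_c]$, a feasible extension to $G[V_c]$ that minimizes the weight deleted in $I_c$. We call it the \emph{stored extension}.
\end{description}
\end{definition}

By (S2), the vertices of $K\setminus P$ are isolated in $G$. No assumption is made on the graphs $G[V_c]$.

\section{The algorithm and its proof}\label{sAlgo}

Until Subsection~\ref{ssPieces}, we work with one surface instance. By (S2) and (S3), it splits into independent instances, one for each component of $B$. A component without a root has no anchored vertex, and labeling it $0$ is optimal. So we assume that $B$ is connected and cellularly embedded, that $g$ is the genus of this embedding, and that $\rho\geq1$. Let $M$ be the number of cells.

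\subsection{The structure of optimal solutions}

By a minimum cut computation, find a lightest set $S\subseteq V\setminus K$ that meets every path from $N$ to $K$. Such sets exist, since $N$ is one. Let $X$ be the set of vertices reachable from $N\setminus S$ in $G-S$. Then $X\cap K=\emptyset$, $N\subseteq X\cup S$, and all neighbors of vertices of $X$ lie in $X\cup S$.

The \emph{reduction} $\hat x$ of a labeling $x$, of any set of vertices, is obtained by labeling $0$ the vertices in $X$ and deleting the vertices of $S$ that have a positive label. We call $x$ \emph{reduced} if $\hat x=x$.

\begin{lemma}\label{lRed}
The reduction of a feasible labeling of an induced subgraph of $G$ is feasible. For a feasible labeling $x$ of $G$, we have $\cost(\hat x)\leq\cost(x)$.
\end{lemma}
\begin{proof}
After reduction, all labels on $X\cup S$ are $0$ or $\bot$. This takes care of the marked vertices and of the edges with an end in $X$. On the other edges, labels only change to $\bot$.

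Let $S^+$ be the set of vertices of $S$ with a positive label in $x$, and let $D=x^{-1}(\bot)$. Consider a path from $N$ to $K$ and its first vertex $v$ in $S$. If $v\in S^+$, then some earlier vertex of the path is deleted, because the path does not start with a positive label. That vertex lies in $X$. Hence $(S\setminus S^+)\cup(D\cap X)$ meets every path from $N$ to $K$, and so $w(S^+)\leq w(D\cap X)$. Since no label in $K$ changes, $\cost(\hat x)-\cost(x)=w(S^+)-w(D\cap X)\leq0$.\qed
\end{proof}

To a labeling $x$ of $G$ we associate a graph $J(x)$. Start from $B$, add a node for each face, and add the following edges, omitting loops.
\begin{itemize}
\item For each corner $(p,c,p')$ at a cell $c$: if $p$ and $p'$ are unanchored and have the same positive label, add a \emph{link} $pp'$. Otherwise, add a \emph{spoke} from $c$ to the face containing this corner.
\item For each corner $(c,p,c')$ at a port $p$ that is anchored or deleted, add a \emph{rim} $cc'$.
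\end{itemize}
Finally, contract all links. A cell is \emph{active} for $x$ if one of its ports is anchored or has a label other than $0$.

\begin{lemma}\label{lStruct}
If the optimum is finite, there is a reduced optimal labeling $x$ such that $J(x)$ has an induced subgraph $J'$ of tree-width $O(\sqrt\rho)$ containing all active cells and all faces joined to them by spokes.
\end{lemma}
\begin{proof}
For every $x$, the graph $J(x)$ has genus at most $g$. To see this, view a face as a polygon, and draw each link or rim as a chord cutting off its corner. Two such chords need to cross only if they cut off adjacent corners, one at a cell and one at a port $p$. This does not occur: the link requires $p$ to be unanchored and positive, and the rim requires the opposite. Spokes start at corners that are not cut off, so they can all be drawn to the center of the polygon. Contracting edges does not increase the genus.

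By Lemma~\ref{lRed}, reduced optimal labelings exist. Choose one, $x$, with as many labels $0$ as possible. It has two properties.
\begin{enumerate}
\item[(a)] Every vertex with a positive label is joined to $K$ by a path on which the label is constant. Otherwise we could relabel by $0$ its component in the subgraph induced by that label, since all neighbors of this component are deleted.
\item[(b)] Every deleted vertex outside $K$ has a neighbor with a positive label. Otherwise we could relabel it by $0$.
\end{enumerate}

We now bound distances to the set of roots in $J(x)$. By (S4), anchored ports are at distance at most $4$.

Let $p$ be an unanchored port with a positive label. Follow the path given by (a) up to its first vertex in $K$, which is a port. Let $p=p_0,\dots,p_m$ be the ports met on the way. By (S2), any two consecutive ones belong to a common cell. They form a corner at this cell, because it has degree at most three. Thus $p_0,\dots,p_{m-1}$ are contracted into one node, which is at distance at most $2$ from $p_m$, and at most $6$ from the roots.

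Let $p$ be an unanchored deleted port. By (b), it has a neighbor $v$ with a positive label, and $p,v\in V_c$ for some cell $c$. The path from $v$ given by (a) does not stay in $I_c$, so it contains a port of $c$. This port has a positive label, and hence $p$ is at distance at most $8$.

Active cells are therefore at distance at most $9$. Let $J'$ be induced by the nodes at distance at most $10$ from the roots, and apply Lemma~\ref{lTw}.\qed
\end{proof}

\subsection{Solutions as sums of moves}

For each port, choose one adjacent cell as its \emph{owner}. For a cell $c$, let $O_c$ consist of $I_c$ and the unanchored ports owned by $c$. These sets partition $V\setminus K$. Let $U_c$ be the union of $V_c$ and the bags of the anchored ports of $c$.

Take a labeling of $U_c\setminus I_c$ that is feasible on $G[P_c]$, complete it on $I_c$ by the stored extension, and reduce the result. The labeling $\sigma$ of $U_c$ obtained in this way is a \emph{move} of $c$. It is proper on $G[V_c]$ by Lemma~\ref{lRed}. We define $\cost(\sigma)$ as the weight of the deleted vertices of $O_c$, plus the values $f_p(\sigma|_{Z_p})$ for the anchored ports $p$ owned by $c$. Moves of infinite cost are discarded. Each cell has at most $(q+2)^{3d}$ moves.

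We encode labels in $\mathbb Z^2$ by
\[
e(0)=e(\bot)=(0,0),\qquad e(i)=(1,i)\quad(1\leq i\leq q).
\]
A move $\sigma$ of $c$ defines an antisymmetric function $z_\sigma$ on $B$. We put $z_\sigma(c,p)=e(\sigma(p))$ for $p\in P_c$, and $z_\sigma=0$ on the edges not incident with $c$. Fix a spanning tree $T$ of $B$ rooted at a cell, and the cycles $\Gamma_i$ of Lemma~\ref{lPot}.

Each port $p$ has a set of \emph{tests}, which a move $\sigma$ of an adjacent cell may pass or fail. If $p$ is unanchored, its only test is ``$\sigma(p)=\bot$''. If $p$ is anchored, it has the test ``$\sigma|_{Z_p}=\pi$'' for each labeling $\pi$ of $Z_p$.

The \emph{signature} of a move $\sigma$ is the integer vector with the following coordinates.
\begin{enumerate}
\item For each face of $B$, the two entries of the sum of $z_\sigma$ along its facial walk.
\item For each port $p$, with adjacent cells $c_1,\dots,c_m$ in cyclic order, one coordinate for each $i<m$ and each test of $p$. It equals $1$ if $\sigma$ is a move of $c_i$ that passes the test, $-1$ if $\sigma$ is a move of $c_{i+1}$ that passes the test, and $0$ otherwise.
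\item The entries of $z_\sigma(\Gamma_i)$ for each $i$, and of $z_\sigma(T_c)$ for each cell $c$ that owns a root.
\item For each cell $c$ that owns a root, a coordinate equal to $1$ if $\sigma$ is a move of $c$, and to $0$ otherwise.
\end{enumerate}
Coordinates of types 1 and 2 are \emph{local}. A move has at most $12$ nonzero local coordinates, six of each type. The \emph{price} of a move is
\[
\price(\sigma)=\cost(\sigma)+\sum_{c}w(S\cap O_{c})\,z_\sigma(T_{c})_1,
\]
where $c$ ranges over all cells and the subscript denotes the first entry. Prices may be negative.

The signature and the price of a multiset of moves are defined by summation. A multiset is \emph{balanced} if its signature is $1$ on the coordinates of type 4 and $0$ on all others. It may contain several moves of some cells and no move of others. The following lemma, which is the main step of the proof, shows that this freedom does no harm.

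\begin{lemma}\label{lRound}
From a balanced multiset $\mathcal M$ of moves, one can compute in polynomial time a feasible labeling of cost at most $\price(\mathcal M)$.
\end{lemma}
\begin{proof}
Let $\mathcal M_c$ consist of the moves of $c$ in $\mathcal M$. Let $z=\sum_{\sigma\in\mathcal M}z_\sigma$, and put $\varphi(c)=z(T_c)$ for each cell $c$. For $v\in V_c$, define
\[
\varphi(v)=\varphi(c)+\sum_{\sigma\in\mathcal M_c}e(\sigma(v)),\qquad
\delta(v)=|\{\sigma\in\mathcal M_c:\sigma(v)=\bot\}|.
\]
If $v$ is a port, these values do not depend on the choice of $c$. Indeed, $\varphi(v)=z(T_v)$ by Lemma~\ref{lPot}, and the coordinates of type 2 give the claim for $\delta(v)$. Write $\varphi(v)=(h(v),\psi(v))$ and $h^+(v)=h(v)+\delta(v)$.

Let $uv$ be an edge with both ends in $V_c$. Whenever a move of $c$ gives $u$ a positive label, it gives $v$ a positive label or deletes it. Whenever it deletes neither vertex, it gives them the same label. Summing over $\mathcal M_c$, we obtain
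\begin{equation}\label{eEdge}
h(u)\leq h^+(v),\qquad\text{and}\qquad \varphi(u)=\varphi(v)\ \text{ if }\ \delta(u)=\delta(v)=0.
\end{equation}

\emph{The anchored vertices.} Call a cell $c$ \emph{rigid} if $|\mathcal M_c|=1$ and $\varphi(c)=0$. The owners of the roots are rigid, by the coordinates of types 3 and 4. Suppose that an anchored port $p$ is adjacent to a rigid cell. By the coordinates of type 2, each cell adjacent to $p$ has exactly one move in $\mathcal M$, and these moves have the same restriction $\pi_p$ to $Z_p$. Since $\varphi(p)$ is well defined, all these cells are rigid.

By (S4), this argument reaches every anchored port. If two anchored ports $p,p'$ touch, then $\pi_p$ and $\pi_{p'}$ are restrictions of one move. By (S3), the $\pi_p$ are therefore restrictions of a single labeling $x$ of $K$. For each anchored port $p$ we have $\varphi(p)=e(x(p))$, and $\delta(p)$ is $1$ or $0$ according to whether $p$ is deleted or not. In particular, $h(p)\geq0$.

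\emph{Rounding.} Extend $x$ to each $v\in V\setminus K$ by the first rule that applies:
\begin{itemize}
\item $x(v)=0$ if $v\in X$ or $h^+(v)\leq0$;
\item $x(v)=\bot$ if $v\in S$ or $\delta(v)\geq1$;
\item $x(v)=\psi(v)$ if $1\leq\psi(v)\leq q$, and $x(v)=1$ otherwise.
\end{itemize}
Applied to an anchored port, these rules return the label it already has. No vertex of $X\cup S$, and so no marked vertex, receives a positive label. Let $uv$ be an edge such that $x(u)$ is positive. Then $u\notin X\cup S$, so $v\notin X$. Also $\delta(u)=0$ and $h(u)\geq1$, so $h^+(v)\geq1$ by (\ref{eEdge}), and $x(v)\neq0$. If $v$ is not deleted, then $\delta(v)=0$, and (\ref{eEdge}) gives $x(v)=x(u)$. Hence $x$ is feasible.

\emph{The cost.} Put $R=V\setminus(K\cup S)$. Moves are reduced, so $h(v)=\varphi(c)_1$ for all $v\in S\cap O_c$. The definition of prices now gives
\begin{equation}\label{ePrice}
\price(\mathcal M)=\sum_{p\in P\cap K}f_p(x|_{Z_p})+\sum_{v\in R}w(v)\delta(v)+\sum_{v\in S}w(v)h^+(v).
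\end{equation}
For each integer $j<0$, let
\[
R_j=\{v\in R: h(v)\leq j<h^+(v)\},\qquad S_j=\{v\in S:h^+(v)\leq j\}.
\]
We claim that $(S\setminus S_j)\cup R_j$ meets every path from $N$ to $K$. Let $y$ be the last vertex of $S$ on such a path, and suppose that $y\in S_j$. The path ends at an anchored port, where $h^+\geq0$. So there is a first vertex $v$ after $y$ with $h^+(v)>j$. Its predecessor $u$ satisfies $h^+(u)\leq j$, and (\ref{eEdge}) gives $h(v)\leq j<0$. Thus $v\notin K$ and $v\in R_j$, which proves the claim. By the choice of $S$, it follows that $w(R_j)\geq w(S_j)$.

Let $\chi(v)$ be $1$ if $x(v)=\bot$, and $0$ otherwise. The rounding rules give
\begin{align*}
\delta(v)&\geq\chi(v)+|\{j<0:v\in R_j\}|&&\text{for }v\in R,\\
h^+(v)&\geq\chi(v)-|\{j<0:v\in S_j\}|&&\text{for }v\in S.
\end{align*}
For the first line, $\delta(v)$ counts the integers $j$ with $h(v)\leq j<h^+(v)$, and one of them is nonnegative if $v$ is deleted. In the second line, the right-hand side is $1$ if $h^+(v)\geq1$, and $h^+(v)$ otherwise. Substituting in (\ref{ePrice}), we get
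\[
\price(\mathcal M)\geq\cost(x)+\sum_{j<0}\bigl(w(R_j)-w(S_j)\bigr)\geq\cost(x).
\]
This completes the proof.\qed
\end{proof}

\subsection{Algorithmic aspects}

Let $\tau=O(\sqrt\rho)$ be the bound on the tree-width in Lemma~\ref{lStruct}. A signature is \emph{sparse} if it has at most $12(\tau+1)$ nonzero local coordinates, all its entries have absolute value at most $3qM$, and its coordinates of type 4 are $0$ or $1$. A nonempty multiset of moves is \emph{constructible} if its signature is sparse and it is either a single move or the sum of two constructible multisets.

\begin{lemma}\label{lConstr}
If the optimum is finite, there is a balanced constructible set of $M$ moves whose price equals the optimum.
\end{lemma}
\begin{proof}
Take $x$ and $J'$ from Lemma~\ref{lStruct}. On each set $I_c$, replace $x$ by the stored extension of $x|_{P_c}$, and then reduce. By (S2), (S5) and Lemma~\ref{lRed}, the resulting labeling $x'$ is feasible and optimal. It agrees with $x$ on $P\cup K$, because $x$ is reduced. Its restriction $\sigma_c$ to $U_c$ is a move of $c$, and the costs of these $M$ moves add up to $\cost(x')$.

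The function $z=\sum_c z_{\sigma_c}$ satisfies $z(c,p)=e(x(p))$ on every edge of $B$. It therefore sums to zero along every walk from a cell to a cell, and in particular along every closed walk. The moves around a port all pass the same tests. So our set of moves is balanced, and its price is $\cost(x')$.

It remains to show that the set is constructible. Every entry of the signature of a move has absolute value at most $3q$. So, for subsets of our moves, only the number of nonzero local coordinates needs to be checked. The moves of inactive cells have signature zero, and can be added one by one at the end.

Take a rooted tree decomposition of $J'$ of width at most $\tau$, in which each node has at most two children and each active cell is assigned to its own leaf, whose bag contains it. Fix a node of this decomposition, and consider the sum of the moves of the cells assigned to leaves of its subtree. Suppose that some local coordinate of this sum is nonzero. Its total over all active cells is zero. It is thus nonzero both for some $\sigma_c$ in the sum and for some $\sigma_{c'}$ outside the sum, with $c'$ active.

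If the coordinate belongs to a face $F$, then both $c$ and $c'$ are joined to $F$ by spokes, since a corner $(p,c,p')$ with a link contributes $e(x(p'))-e(x(p))=0$. If it belongs to a port $p$, then $p$ is anchored or deleted, and $c,c'$ are consecutive around $p$, so they are joined by a rim. In both cases we have a path of $J'$ from $c$ to $c'$, and this path must meet the bag of our node. So the coordinate belongs to a face in the bag, or is nonzero for the move of a cell in the bag. There are at most $12(\tau+1)$ such coordinates. Adding up the moves along the decomposition thus produces only sparse signatures.\qed
\end{proof}

\begin{lemma}\label{lSurf}
Up to a factor polynomial in its size, a surface instance can be solved in time $((q+2)M)^{O(\rho)}$, and in time $(q+2)^{O(\rho)}M^{O(\sqrt\rho)}$ if $N=\emptyset$. The hidden constants depend only on $g$ and $d$.
\end{lemma}
\begin{proof}
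For $i=1,\dots,M$ and each sparse signature, we keep at most one multiset of $i$ moves with this signature. For $i=1$ we keep a move of least price. For $i>1$ we keep, among the sums of two kept multisets that have the right size and signature, one of least price. By induction, for every constructible multiset of size at most $M$, we keep one with the same size and signature and no larger price. Lemmas~\ref{lConstr} and~\ref{lRound} show that rounding the kept balanced multiset of size $M$ gives an optimal labeling. If there is none, the optimum is infinite.

There are $O(M(q+2)^d)$ local coordinates, so the local part of a sparse signature takes $((q+2)M)^{O(\sqrt\rho)}$ values. The remaining part takes at most $(6qM+1)^{2(g+\rho)}2^\rho$ values. This proves the first bound.

If $N=\emptyset$, take $S=X=\emptyset$, let prices equal costs, and encode the labels in $\mathbb Z_{q+1}$ instead, by $e(i)=i$ and $e(\bot)=0$. The proof of Lemma~\ref{lConstr} is unchanged. In the proof of Lemma~\ref{lRound}, define $\varphi$, $\delta$ and the labeling of $K$ as before. Then delete $v$ if $\delta(v)\geq1$, and give it the label $\varphi(v)$ otherwise. This labeling is proper by the second part of (\ref{eEdge}), and its cost is at most $\price(\mathcal M)$. The nonlocal part of a sparse signature now takes at most $(q+1)^{g+\rho}2^\rho$ values, which proves the second bound.\qed
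\end{proof}

\subsection{Putting the pieces together}\label{ssPieces}

Consider now an instance of \textsc{MinLab} in an $H$-minor-free graph $G$, where $H$ is a fixed $2$-apex graph. From here on, hidden constants depend on $H$.

The vertex sets of the pieces in Theorem~\ref{thDT} form a tree decomposition of $G$, which we root. Let $C_W$ be the set of vertices that a piece $W$ shares with its parent, with $C_W=\emptyset$ for the root piece. This set is a clique in both pieces, and every edge of $G$ with both ends in $W$ is an edge of $W$. Let $G_W$ be the subgraph of $G$ induced by the vertices of $W$ and of its descendants, without the edges inside $C_W$.

For a labeling $\pi$ of $C_W$, consider the proper labelings of $G_W$ that extend $\pi$ and respect the terminals outside $C_W$. Let $\opt_W(\pi)$ be the least weight that such a labeling deletes outside $C_W$. To \emph{solve} $W$ is to compute these values for all $\pi$, together with labelings attaining the finite ones.

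\begin{lemma}\label{lPiece}
If the children of $W$ have been solved, then solving $W$ reduces to $t^{O(t)}$ surface instances. Each has $O(n)$ cells and $O(t)$ roots, and $g$ and $d$ depend only on $H$. If $W$ has no major apex, these instances have no marked vertex.
\end{lemma}
\begin{proof}
Every subgraph of $W-A$ with $n'$ vertices has at most $(3+\ell)n'+3\ell$ edges. So we can order the vertices of $W-A$ in such a way that each has $O(1)$ later neighbors. In particular, the cliques of $W$ have bounded size.

Let $Y$ consist of $C_W$, the terminals in $W$, and the sets $C_{W'}$ for those children $W'$ such that $G_{W'}-C_{W'}$ contains a terminal. There are at most $t$ such children, so $|Y|=O(t)$. We enumerate the labelings $\lambda$ of $A\cup Y$ that respect the terminals outside $C_W$. For each of them, we construct a surface instance that finds the best extension of $\lambda$ to $G_W$. There is at most one major apex $a$. If it exists and is not deleted, we rename the labels so that $\lambda(a)=0$.

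\emph{Ports and cells.} In the disk of each nonempty vortex, with boundary vertices $v_1,\dots,v_m$, add to $W_0$ the edges $v_iv_{i+1}$ and a new vertex joined to all the $v_i$. We call this vertex a \emph{center}. The ports are the vertices of the resulting embedded graph. To obtain $B$, subdivide each edge by a cell and attach a pendant cell to each port. In addition, for each triangle of $W_0$ without vortex vertices, place a cell in a face bounded by this triangle and join it to the three vertices. Such a face contains no vortex disk, so (S1) holds.

Let $K$ consist of the centers, the vortex vertices, their neighbors in $W-A$, and $Y\setminus A$. The roots are the centers and the vertices of $Y$ in $W_0$. Then (S4) holds, with $\rho=O(t)$.

\emph{The graph.} Call a child $W'$ \emph{free} if $C_{W'}$ contains a vertex outside $K\cup A$. This vertex is neither in a vortex nor adjacent to a vortex vertex. Hence $C_{W'}\cap A\subseteq\{a\}$, and $C_{W'}\setminus A$ is a clique of $W_0$ without vortex vertices. As $W_0$ has no $K_4$, this clique equals $P_c$ for some cell $c$. We choose such a cell and put the vertices of $G_{W'}-C_{W'}$ into $I_c$. None of them is a terminal, by the choice of $Y$.

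The vertex set of the surface instance is $K\cup P\cup\bigcup_c I_c$, the centers having weight $0$. Its edges are the edges of $G_W$ within this set that have at least one end outside $K$. Each of them belongs to $W_0$ or to $G_{W'}$ for a free child $W'$, so (S2) holds.

In $G_W$, an unanchored vertex of the surface instance has no neighbor outside this instance, except possibly $a$. If $a$ exists and is not deleted, let $N$ consist of the unanchored vertices of the instance that are adjacent to $a$ in $G_W$. Otherwise, let $N=\emptyset$. The condition on marked vertices then expresses exactly that their edges to $a$ are properly labeled. The stored extensions in (S5) are obtained by combining the optimal labelings already computed for the free children placed in the cell.

\emph{The bags.} For an anchored port $p$, let $\Omega(p)=\Omega_i$ if $p$ is the boundary vertex $v_i$ of a vortex, and $\Omega(p)=\{p\}$ otherwise. Let $Z_p$ consist of the vertices of $\Omega(p)$ and of those of their later neighbors in $W-A$ that belong to $K$. The bags have bounded size.

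For $y\in K$, let $L(y)=\{p:y\in\Omega(p)\}$. This is a single port or an interval of the boundary of a vortex, so it is nonempty and connected under touching. If $y,y'\in K$ are adjacent in a vortex, then $L(y)$ and $L(y')$ intersect. If they are adjacent in $W_0$, then $y\in L(y)$ touches $y'\in L(y')$. The set of ports whose bags contain $y$ is the union of $L(y)$ and the sets $L(y')$ for the earlier neighbors $y'\in K$ of $y$. It is therefore connected, as (S3) requires. Moreover, every nonempty clique of $W-A$ contained in $K$ lies in a bag: take $Z_p$ with $p\in L(y)$, where $y$ is the first vertex of the clique.

\emph{The tables.} The following costs and constraints are not yet represented:
\begin{itemize}
\item the weights of the deleted vertices of $(K\cup A)\setminus C_W$;
\item agreement with $\lambda$ on $Y\setminus A$;
\item properness on the edges of $G_W$ with both ends in $K\cup A$;
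\item the values $\opt_{W'}$ for the children $W'$ that are not free.
\end{itemize}
We give a violated constraint the cost $\infty$. With the labels on $A$ fixed by $\lambda$, each of these terms is a constant, or depends only on the labels of a clique of $W-A$ contained in $K$. In the second case, we add it to the table of one bag containing this clique. Up to the constant terms, the optimum of the surface instance is then the cost of a best extension of $\lambda$. Finally, $\opt_W(\pi)$ is the least of these costs over all $\lambda$ extending $\pi$.\qed
\end{proof}

The complete algorithm can now be summarized.
\begin{enumerate}
\item Reduce to \textsc{MinLab} by Lemma~\ref{lLab}, and compute the decomposition of Theorem~\ref{thDT}.
\item For each labeling of the terminals that separates all pairs, solve the pieces from the leaves to the root. For each surface instance given by Lemma~\ref{lPiece}:
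\begin{enumerate}
\item compute $S$, and list the moves with their signatures and prices;
\item find a balanced multiset by the dynamic program of Lemma~\ref{lSurf};
\item round it by Lemma~\ref{lRound}.
\end{enumerate}
\item Return the multicut given by the best labeling found for the root piece.
\end{enumerate}

If $H$ is $1$-apex, no piece has a major apex, and the second bound of Lemma~\ref{lSurf} applies. We have proved the following, where we omit a factor polynomial in the encoding length of the weights.

\begin{theorem}\label{thAlgo}
Let $H$ be a fixed $2$-apex graph. In $H$-minor-free graphs, \textsc{MinMC} and \textsc{MinVMC} with $t$ terminals can be solved in time $(tn)^{O(t)}$. If $H$ is $1$-apex, they can be solved in time $t^{O(t)}n^{O(\sqrt t)}$.
\end{theorem}

\section{Hardness with two apices, and the dichotomy}\label{sHard}

Solving \textsc{MinMTC} with terminals $t_1,t_2,t_3$ amounts to coloring the vertices with $1,2,3$, where $t_i$ gets color $i$, so as to maximize the total weight of the monochromatic edges. We call this weight the \emph{gain}. Our two apices will be $t_1$ and $t_2$. The third terminal lies in the planar part, so its color has to be carried across the rest of the construction. One gadget does this and also encodes the constraints.

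Given vertices $x,y,p$, the \emph{inverter} $\mathrm{Inv}(x,y;p)$ has two new \emph{inner} vertices $u,v$ and the following edges:
\begin{itemize}
\item $up$, $vp$, $ut_1$ and $vt_2$, of weight $6$;
\item $xu$, $uv$ and $vy$, of weight $2$;
\item $xt_2$ and $yt_1$, of weight $1$.
\end{itemize}

\begin{lemma}\label{lInv}
Suppose that $p$ has color $3$ and that $x,y$ have colors in $\{1,2\}$. The gain of $\mathrm{Inv}(x,y;p)$ is at most $16$, with equality exactly when $(x,u,v,y)$ is colored $(1,1,2,2)$ or $(2,3,3,1)$. If $x$ and $y$ have the same color, the best choice of colors for $u,v$ has gain $15$.
\end{lemma}
\begin{proof}
If $u$ has color $2$ or $v$ has color $1$, the gain is at most $6+8=14$. Otherwise the edges of weight $6$ contribute $12$, and the other edges contribute as follows.
\[
\begin{array}{c|cccc}
 &\ (x,y)=(1,1)\ &\ (1,2)\ &\ (2,1)\ &\ (2,2)\\ \hline
(u,v)=(1,2)\ &3&4&2&3\\
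(u,v)=(3,3)\ &3&2&4&3\\
(u,v)=(1,3)\ &3&2&2&1\\
(u,v)=(3,2)\ &1&2&2&3
\end{array}
\]
All the claims can be read from this table.\qed
\end{proof}

Two inverters in series, both of gain $16$, copy a color in $\{1,2\}$. Whichever color they copy, their four inner vertices have the colors $1,2,3,3$ in some order. A vertex joined to these four vertices therefore prefers color $3$. This is how color $3$ crosses a wire.

\begin{theorem}\label{thHard}
\textsc{MinMTC} with three terminals is \textbf{NP}-hard, even if deleting two of the terminals makes the graph planar. The same holds for its vertex version.
\end{theorem}
\begin{proof}
We reduce from computing the independence number $\alpha(Q)$ of a connected plane graph $Q$, which is \textbf{NP}-hard \cite{GJS}. Let $m\geq1$ be the number of edges of $Q$. Using a spanning tree of the dual graph, number the faces $F_0,\dots,F_r$ so that each $F_j$ with $j\geq1$ shares an edge $e_j$ with a face $F_{j'}$, where $j'<j$. The edges $e_j$ are distinct.

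Keep the vertices of $Q$ and place a vertex $p_j$ in each face $F_j$, with $p_0=t_3$. For each $e_j=xy$, create two vertices $z_j,x_j$, so that $x,z_j,x_j,y$ lie in this order along $e_j$. The edges of the new graph are arranged in layers.
\begin{itemize}
\item Layer $0$ joins each vertex of $Q$, each $z_j$ and each $x_j$ to both $t_1$ and $t_2$, with weight $1$.
\item For $1\leq j\leq r$ and $e_j=xy$, layer $2j-1$ consists of $\mathrm{Inv}(x,z_j;p_{j'})$ and $\mathrm{Inv}(z_j,x_j;p_{j'})$.
\item For $1\leq j\leq r$, layer $2j$ joins $p_j$ to the four inner vertices of layer $2j-1$, with weight $1$.
\item Layer $2r+1$ has an inverter $\mathrm{Inv}(x',y;p)$ for each edge $xy$ of $Q$. Here $x'=x_j$ if $xy=e_j$, and $x'=x$ otherwise, while $p$ is the vertex of a face incident with $xy$. This layer also joins each vertex $x$ of $Q$ to $t_1$ with weight $1$, and to $t_2$ with weight $\deg_Q(x)$.
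\end{itemize}
Let $b$ be one more than the sum of all these weights. Multiply the weights in layer $i$ by $b^{2r+1-i}$, and merge parallel edges by adding their weights. The construction takes polynomial time. Deleting $t_1$ and $t_2$ leaves a subdivision of $Q$, with one vertex in each face joined to vertices on the boundary of that face. This graph is planar.

By the choice of $b$, a coloring has maximum gain exactly when it maximizes lexicographically the unscaled gains of layers $0,1,\dots,2r+1$. We go through the layers in this order.

Layer $0$ forces the vertices of $Q$, the $z_j$ and the $x_j$ to have colors in $\{1,2\}$, and imposes nothing else. Suppose inductively that $p_0,\dots,p_{j-1}$ have color $3$, and let $e_j=xy$. No earlier layer puts a further condition on $z_j$, $x_j$ or the inner vertices of layer $2j-1$. By Lemma~\ref{lInv}, this layer reaches its maximum $32$ for either color of $x$. It does so in a unique way, in which $x_j$ has the color of $x$ and the inner vertices have the colors $1,2,3,3$ in some order. The vertex $p_j$ first occurs in layer $2j$. The gain of that layer is $2$ if $p_j$ has color $3$, and $1$ otherwise. So $p_j$ has color $3$.

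Thus layers $0,\dots,2r$ force each $p_j$ to have color $3$ and each $x_j$ to copy its vertex of $Q$, and they allow every coloring of $Q$ with $1$ and $2$. Let $I$ be the set of vertices of $Q$ of color $1$, and let $m(I)$ be the number of edges of $Q$ inside $I$. Exactly $\sum_{x\in I}\deg_Q(x)-2m(I)$ edges of $Q$ have ends of different colors. By Lemma~\ref{lInv}, the best gain of the last layer for this set $I$ is
\[
15m+\sum_{x\in I}\deg_Q(x)-2m(I)+|I|+\sum_{x\notin I}\deg_Q(x)=17m+|I|-2m(I).
\]
Every set $I$ contains an independent set of size at least $|I|-m(I)$. The maximum of this expression is therefore $17m+\alpha(Q)$, and an optimal cut determines $\alpha(Q)$.

For the vertex version, subdivide all edges as in Lemma~\ref{lLab}. The graph obtained by deleting $t_1$ and $t_2$ is still planar.\qed
\end{proof}

If a minor-closed class does not contain a graph $H$, then all its members are $H$-minor-free. Theorems~\ref{thAlgo} and~\ref{thHard} thus give our main result.

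\begin{theorem}
Let $\mathcal G$ be a minor-closed class of graphs. If some $2$-apex graph is not in $\mathcal G$, then \textsc{MinMC} and \textsc{MinVMC} can be solved in polynomial time in $\mathcal G$ for every fixed number of source-sink pairs. Otherwise, both are \textbf{NP}-hard in $\mathcal G$ with three pairs on three terminals.
\end{theorem}

The graph $K_6$ is $2$-apex, while no $2$-apex graph has a $K_7$-minor. Hence:

\begin{corollary}
For every fixed number $k\geq3$ of pairs, \textsc{MinMC} and \textsc{MinVMC} in $K_r$-minor-free graphs are polynomial-time solvable if $r\leq6$, and \textbf{NP}-hard if $r\geq7$.
\end{corollary}

Our results also apply to the \emph{minimum multi-cluster cut problem} of \cite{DJPSY,B12}, in which given sets of terminals, the clusters, must be separated from one another by deleting edges.

\begin{corollary}
In planar graphs, a minimum multi-cluster cut can be found in polynomial time if the total size of all clusters but one is fixed. The problem is \textbf{NP}-hard with three clusters, one of which is a single vertex.
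\end{corollary}
\begin{proof}
For the first claim, join the unbounded cluster by sufficiently heavy edges to a new terminal, which replaces it. The resulting graph is $1$-apex, hence $K_6$-minor-free. For the second claim, take the graph of Theorem~\ref{thHard}. For $i=1,2$, replace each edge $vt_i$ by an edge of the same weight from $v$ to a new leaf in cluster $i$, and delete $t_i$. The third cluster is $\{t_3\}$.\qed
\end{proof}

Two questions remain open. We do not know whether Theorem~\ref{thHard} holds with polynomially bounded weights. We also do not know whether the exponent $O(t)$ in Theorem~\ref{thAlgo} can be lowered to $O(\sqrt t)$ for every $2$-apex graph $H$. By \cite{Marx}, that would be optimal under the ETH whenever $H$ is not planar.

\end{document}
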